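# The Price of Adapting the ADMM Penalty Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive variants of the alternating direction method of multipliers (ADMM) find their own stepsizes, but still ask the user for a penalty parameter. We determine what it costs to remove this last parameter. Let $D$ and $R$ bound the norms of a primal and a dual solution. The tuned penalty $R/D$ gives error $O(DR/k)$ after $k$ iterations. If $R/D$ is known only up to a factor $\kappa$, then the minimax error in the optimal value, over all randomized proximal methods, is exactly $\sqrt\kappa\,DR/(4k)$. A fixed penalty attains it, so adaptation gains nothing. The same order holds for objective error and feasibility. If the best iterate may be selected in hindsight, the loss is $\Theta(\log\kappa)$ and grid search is optimal. A nearly logarithmic loss persists in iteration counts, on problems that classical ADMM with the right penalty solves exactly. Finally, we characterize all attainable error guarantees up to a factor $O(\log\log\kappa)$, and attain them by bisection on the penalty.

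## 1 Introduction

Primal-dual methods have two stepsizes. Their product governs stability, and a decade of work has shown how to find it during the run. Their ratio governs the balance between primal and dual progress. In ADMM this ratio is set by the penalty parameter, and it is still tuned by hand or by heuristics.

The adaptive linearized ADMM (ALiA) of Jang, Sun, Yin, and Ryu [10] illustrates the situation. It needs no smoothness constant, operator norm, or linesearch, yet it takes the stepsize ratio $\sigma$ as input. Its authors single out adaptivity in $\sigma$, for general convex problems, as an open direction. Convergence alone can be secured by making the changes of the penalty summable [9, 16]. We study the quantitative question: *can an adaptive method perform as well as a tuned one?*

We show that it cannot, and we determine the loss, for the problem

$$
\underset{x,\,y}{\text{minimize}}\quad f(x)+g(y)\qquad\text{subject to}\quad Ax+By=c. \tag{1}
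$$

Here $f$ and $g$ are closed, convex, and proper (CCP) functions on Euclidean spaces.

### 1.1 Preliminaries and notations

Write $z=(x,y)$, $F(z)=f(x)+g(y)$, and $M=[A\ \ B]$, and normalize $\|M\|\le1$. A pair $(z^\star,u^\star)$ is a *saddle point* if $Mz^\star=c$ and

$$
F(z)+\langle u^\star,Mz-c\rangle\ge F^\star:=F(z^\star)\qquad\forall\,z.
$$

We take the origin as the starting point. For $D,R>0$, let $\mathcal P(D,R)$ be the class of problems (1), in any dimension, having a saddle point with $\|z^\star\|\le D$ and $\|u^\star\|\le R$. We use the error measure

$$
\operatorname{err}_R(z)=|F(z)-F^\star|+R\|Mz-c\|.
$$

On $\mathcal P(D,R)$ we have $F(z)-F^\star\ge-R\|Mz-c\|$, and therefore

$$
\operatorname{err}_R(z)\le F(z)-F^\star+3R\|Mz-c\|. \tag{2}
$$

**Methods.** A *$k$-round method* knows $A$, $B$, and $c$. It may be randomized, and its computation is unrestricted. In each round it chooses two strongly convex quadratics $Q_f$ and $Q_g$. It receives the minimizers of $f+Q_f$ and $g+Q_g$, together with the values of $f$ and $g$ there. This covers proximal steps with any stepsize, center, or metric.

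After $k$ rounds the method reports a number $\hat v$, or a list $\mathcal Z$ of points whose length does not depend on the dimension. Its *error profiles* are

$$
V(D,R)=\sup_{\mathcal P(D,R)}\mathbb E\,|\hat v-F^\star|,\qquad
E(D,R)=\sup_{\mathcal P(D,R)}\mathbb E\min_{z\in\mathcal Z}\operatorname{err}_R(z).
$$

**Uncertainty.** Given $0<\rho_-\le\rho_+$, which the method knows, put

$$
\mathcal K=\{(D,R):\rho_-\le R/D\le\rho_+\},\qquad \kappa=\rho_+/\rho_-,\qquad J=\max\{1,\lceil\log_2\kappa\rceil\}.
$$

### 1.2 Classical and linearized ADMMs

**Classical ADMM.** With penalty $\rho>0$, classical ADMM minimizes

$$
F(z)+\langle u,Mz-c\rangle+\tfrac\rho2\|Mz-c\|^2
$$

in $x$ and then in $y$, and sets $u\leftarrow u+\rho(Mz-c)$. All our hard problems have $A=-B=I/\sqrt2$ and $c=0$. On them, an ADMM iteration costs two rounds under any penalty rule, and an iteration of ALiA in its proximal form costs one.

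**Linearized ADMM.** Our upper bounds also allow $F=F_1+F_2$, where $F_1=f_1(x)+g_1(y)$ is proximable and $F_2=f_2(x)+g_2(y)$ is convex with an $L$-Lipschitz gradient. The oracle model above is the case $F_2=0$, $L=0$. The building block is a standard accelerated scheme; see Xu [23].

> **Algorithm 1: Linearized ADMM with fixed penalty $\rho$**
>
> Set $z^0=\bar z^0=0$ and $u^0=0$. For $i=1,\dots,T$, with $\gamma_i=i/(2T\rho)$:
>
> 1. $\tilde z=\frac{i-1}{i+1}\bar z^{i-1}+\frac2{i+1}z^{i-1}$ and $\tilde u=u^{i-1}+\frac{i\rho}T(Mz^{i-1}-c)$
> 2. $z^i=\mathbf{prox}_{\gamma_iF_1}\big(z^{i-1}-\gamma_i\nabla F_2(\tilde z)-\gamma_iM^\top\tilde u\big)$
> 3. $u^i=u^{i-1}+\frac{i\rho}T(Mz^i-c)$ and $\bar z^i=\frac{i-1}{i+1}\bar z^{i-1}+\frac2{i+1}z^i$
>
> Return $\bar z=\bar z^T$ and $t=\max\{\|z^T\|,\|u^T\|/\rho\}$.

The ratio of the dual to the primal stepsize is $\sigma=2\rho^2$.

**Lemma 1.** *If $\rho\ge2L/T$, then on $\mathcal P(D,R)$,*

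$$
\tfrac{T+1}2\big(F(\bar z)-F^\star\big)\le2\rho tD-\tfrac12\rho t^2,\qquad \tfrac{T+1}2\|M\bar z-c\|\le t. \tag{3}
$$

*Consequently,*

$$
\operatorname{err}_R(\bar z)\le\frac{18}{T+1}\Big(\rho D^2+\frac{R^2}\rho\Big). \tag{4}
$$

For $L=0$ and $T=k$, the choice $\rho=R/D$ gives the *tuned rate* $O(DR/k)$.

### 1.3 Related works

**Adaptive penalties.** Widely used rules include residual balancing [4, 9], spectral estimates [24], ratios of iterate norms [16], and the primal weight of PDLP [1]. Xiao and Razaviyayn [22] recently treated such rules as online learning. They prove residual decay for bounded iterates, and regret bounds for surrogate losses. All these rules fall within our model.

**Adaptive primal-dual methods.** The methods of [10, 13, 17] adapt to smoothness and to the operator norm, with the stepsize ratio held fixed. Lan and Li [12] obtain the optimal dependence on both distances when one diameter is given. Sujanani, Ghadimi, and Wolkowicz [20] give parameter-free augmented Lagrangian methods that target prescribed KKT tolerances.

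**Lower bounds.** The order $1/k$ is known to be optimal when the class is given [14, 18, 21]. From Woodworth and Srebro [21] we borrow three devices: a chain whose links alternate between two functions, flat regions in the links, and random hidden directions.

**The price of adaptivity.** The closest work in spirit is that of Carmon and Hinder [6], with the concurrent papers [2, 11]. They show that stochastic optimization pays a polynomial price when both the distance and the gradient bound are unknown. Their hard instances hide information in rare random samples, and [6] notes the absence of general lower bounds of this kind for exact oracles. Our oracles are exact. Bisection on a stepsize, guided by the output of a run, is taken from [5].

### 1.4 Contributions and organization

The table gives the optimal loss relative to the tuned rate.

| Task, for $(D,R)\in\mathcal K$ | Loss | Attained by |
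|---|---|---|
| Estimate $F^\star$ | exactly $\sqrt\kappa$ | a fixed penalty |
| Return one point | $\Theta(\sqrt\kappa)$ | a fixed penalty |
| Return a list, for $k>J$ | $\Theta(1+\log\kappa)$ | grid search |
| Return one point, given $D$, $R$, or $F^\star$ | $O(\log\log\kappa)$, an upper bound | bisection |

We also prove a lower bound on iteration counts relative to classical ADMM with the best fixed penalty. To our knowledge, these are the first lower bounds on adaptation to the primal-dual ratio that hold for all proximal methods.

Section 2 states the results and outlines the main construction. Sections 3 and 4 contain the proofs, and Section 5 concludes.

## 2 The limits of penalty adaptation

### 2.1 A fixed penalty is minimax optimal

**Theorem 1.** *Every $k$-round method satisfies, for all $D,R,D',R'>0$,*

$$
V(D,R')+V(D',R)\ge\frac{DR}{2k}. \tag{5}
$$

*If it returns a single point, then*

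$$
E(D,R')+E(D',R)\ge\frac{DR}{2k+2}, \tag{6}
$$

*even when the feasibility term is dropped from $\operatorname{err}$. Moreover,*

$$
\min_{\text{methods}}\ \sup_{(D,R)\in\mathcal K}\frac{V(D,R)}{DR}=\frac{\sqrt\kappa}{4k},
$$

*and Peaceman–Rachford splitting with the fixed penalty $\sqrt{\rho_-\rho_+}$ attains the minimum. For single points, the corresponding minimax value of $E/(DR)$ lies between $\sqrt\kappa/(8k)$ and $36\sqrt\kappa/k$.*

**Discussion: No tuning-free method.** Let $D',R'\to0$ in (6). No method can have an error bound that tends to zero whenever one of $D,R$ does. This excludes $C\,DR/k$ for every $C$, also with polylogarithmic factors in $R/D$. Since (6) holds for every $k$, an additional term of order $o(1/k)$ does not help.

### 2.2 All attainable guarantees

Inequality (6) is essentially the only obstruction. Call $\phi,\psi\colon(0,\infty)\to[0,\infty]$ a *Young pair* if $\phi(D)+\psi(R)\ge DR$ for all $D,R$. Define two closed subsets of $[0,\infty)^2$:

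$$
\begin{aligned}
\mathcal S_-&=\{(p,d):\ d(D-p)\le\phi(D)+\rho_-D^2/4\quad\forall D>0\},\\
\mathcal S_+&=\{(p,d):\ p(R-d)\le\psi(R)+R^2/(4\rho_+)\quad\forall R>0\}.
\end{aligned}
$$

> **Algorithm 2: Penalty bisection**
>
> Let $\rho_j=2^j\rho_-$ for $0\le j\le J$, $m=2+\lceil\log_2J\rceil$, and $T=\lfloor k/m\rfloor$. Run $j$ means Algorithm 1 with penalty $\rho_j$. Denote its output by $(\bar z_j,t_j)$, and put $P_j=(t_j,\rho_jt_j)/20$.
>
> 1. Perform runs $0$ and $J$.
> 2. Bisect $\{0,\dots,J\}$. A midpoint $j$ becomes the left endpoint if $P_j\in\mathcal S_-$, and the right endpoint otherwise. Stop at adjacent indices $j,j+1$.
> 3. Choose $\omega\in[0,1]$ with $\omega P_j+(1-\omega)P_{j+1}\in\mathcal S_-\cap\mathcal S_+$. Return $\hat z=\omega\bar z_j+(1-\omega)\bar z_{j+1}$.

**Theorem 2.** *Let $k\ge m$ and $\rho_-\ge2L/T$.*

*(i) For every Young pair, Algorithm 2 is well defined, uses at most $k$ iterations, and satisfies on every $\mathcal P(D,R)$*

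$$
\operatorname{err}_R(\hat z)\le\frac{120m}k\Big(\phi(D)+\psi(R)+\rho_-D^2+\frac{R^2}{\rho_+}\Big).
$$

*(ii) If $F^\star$ is known, a bisection that also evaluates $F$ once per run achieves the same bound with $DR$ in place of $\phi(D)+\psi(R)$.*

**Corollary 1.** *Let $k\ge m$. Let $\mathcal E\colon(0,\infty)^2\to(0,\infty]$ be finite somewhere and infinite outside $\mathcal K$. Put*

$$
\chi=\sup_{D,R,D',R'}\frac{DR}{\mathcal E(D,R')+\mathcal E(D',R)}.
$$

*The infimum of the $\Gamma$ for which some single-point $k$-round method has $E\le\Gamma\mathcal E/k$ lies between $\chi/4$ and $720\,m\chi$.*

**Discussion: When adaptation helps.** A fixed penalty corresponds to a quadratic Young pair. Suppose instead that $D$ and $R$ lie in known intervals of ratios $\kappa_D$ and $\kappa_R$, and take $\mathcal E=DR$ on this box. Then $\chi=(1/\kappa_D+1/\kappa_R)^{-1}$. The loss is thus $\min\{\kappa_D,\kappa_R\}$ up to a factor $O(m)$, while (4) gives $\sqrt{\kappa_D\kappa_R}$. Adaptation pays off when one distance is much better known than the other.

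**Discussion: The optimal value.** By Theorem 1, ignorance of the penalty makes $F^\star$ hard to estimate. Part (ii) is a converse, in the spirit of Polyak's stepsize [19]: knowing $F^\star$ is enough to tune the penalty.

### 2.3 Best iterates and iteration counts

Theorem 1 leaves room for a method that visits a good point without recognizing it. The next result shows that no feedback rule reaches such a point faster than grid search.

**Theorem 3.** *There is an absolute constant $c_0>0$ such that every $k$-round method, with a list of any length, satisfies*

$$
\sup_{(D,R)\in\mathcal K}\frac{E(D,R)}{DR}\ge c_0\,\frac{\min\{k,\ 1+\log\kappa\}}k.
$$

*For $k>J$, running Algorithm 1 with each of $\rho_0,\dots,\rho_J$ and an equal share of the budget achieves the upper bound $39(J+1)/k$.*

In experiments, an adaptive rule is often compared with the best fixed penalty on the same instance, by counting iterations to a given tolerance. A nearly logarithmic loss is unavoidable in this comparison too.

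**Theorem 4.** *There is an absolute constant $C$ with the following property. Let $k\ge2$, $\kappa\ge1$, and $\varepsilon=1/(20\sqrt{k\kappa})$. For every $k$-round method there are a problem (1) and a number $\rho^\star\in[1,\kappa]$ such that:*

*(i) classical ADMM, started at the origin with any fixed penalty in $[\rho^\star/2,2\rho^\star]$, reaches an exact saddle point within*

$$
\frac{Ck}{\min\{k,\ 1+\log\kappa/\log k\}}\quad\text{iterations;}
$$

*(ii) with probability at least $2/5$, no point in the method's list satisfies both $F(z)-F^\star\le\varepsilon$ and $\|Mz-c\|\le\varepsilon$.*

Interleaving ADMM runs on a geometric grid loses a factor $O(1+\log\kappa)$ on such problems. When $\log\kappa\le k$, Theorem 4 is therefore tight up to a factor $O(\log k)$.

### 2.4 Proof sketch

Theorem 1 uses a chain of $k$ links with a final link that may be present (*closed*) or absent (*open*). The open chain has a large primal solution and multiplier zero. The closed chain has a tiny primal solution and a large multiplier. Their optimal values differ, and $k$ rounds cannot tell them apart.

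For Theorems 3 and 4, we place a chain at each node of a binary tree with $N$ leaves. The leaves correspond to $N$ different penalties. Each chain acts as a switch that exposes only one of its two subtrees, so an oracle call makes progress along a single root-to-leaf path. Some leaf then receives only $O(k/N)$ calls, and we hide the solution there.

A node of height $h$ needs a separation of scales of only $2^{O(h)}$. The heights sum to $O(N)$, so all $N$ penalties fit into a range $\kappa=2^{O(N)}$.

## 3 Proof of Theorems 1 and 2

### 3.1 Proof of Lemma 1

Put $r^i=Mz^i-c$ and $S_i=i(i+1)/2$. Convexity and smoothness give

$$
S_iF(\bar z^i)\le S_{i-1}F(\bar z^{i-1})+i\big[F_1(z^i)+F_2(z^\star)+\langle\nabla F_2(\tilde z),z^i-z^\star\rangle\big]+L\|z^i-z^{i-1}\|^2,
$$

where the term with $S_0=0$ is omitted. The proximal step gives

$$
\begin{aligned}
&i\big[F_1(z^i)-F_1(z^\star)+\langle\nabla F_2(\tilde z),z^i-z^\star\rangle+\langle\tilde u,r^i\rangle\big]\\
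&\qquad\le T\rho\big(\|z^{i-1}-z^\star\|^2-\|z^i-z^\star\|^2-\|z^i-z^{i-1}\|^2\big).
\end{aligned}
$$

The dual update gives

$$
i\langle\tilde u,r^i\rangle\ge\frac T{2\rho}\big(\|u^i\|^2-\|u^{i-1}\|^2\big)-\frac{i^2\rho}{2T}\|r^i-r^{i-1}\|^2.
$$

Since $\|M\|\le1$ and $L+T\rho/2\le T\rho$, the terms in $\|z^i-z^{i-1}\|^2$ can be discarded. Summing and dividing by $T$,

$$
\tfrac{T+1}2\big(F(\bar z)-F^\star\big)+\frac{\|u^T\|^2}{2\rho}\le\rho\big(2D\|z^T\|-\|z^T\|^2\big).
$$

Also $u^T=\frac{(T+1)\rho}2(M\bar z-c)$. These two facts imply (3). By (2),

$$
\tfrac{T+1}2\operatorname{err}_R(\bar z)\le2\rho tD+3tR-\tfrac12\rho t^2. \tag{7}
$$

The right side is at most $4\rho D^2+9R^2/\rho$, which proves (4). ∎

### 3.2 Proof of Theorem 1

All lower bounds use the following fact about a uniformly random orthonormal family $(e_i)_{i\in I}$ in $\mathbb R^n$.

**Lemma 2.** *Let $w$ be a function of $(e_i)_{i\in I'}$ and an independent seed, with $\|w\|\le W$. For $i\in I\setminus I'$,*

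$$
\mathbb P\big(|\langle w,e_i\rangle|\ge\delta\big)\le2\exp\big(-(n-|I|)\delta^2/(2W^2)\big).
$$

*Proof.* Conditionally, $e_i$ is uniform on the unit sphere of a subspace of dimension $n'\ge n-|I|$. A cap $\{e:\langle w',e\rangle\ge s\}$ with $\|w'\|=1$ has measure at most $e^{-n's^2/2}$ [3, Lemma 2.2]. ∎

**Chains.** Fix a length $\ell$, an amplitude $a>0$, orthonormal vectors $e_1,\dots,e_\ell$, and $0<\eta<1/(2\ell)$. Put $\xi_i(x)=\langle e_i,x\rangle/a$. The *links* are the convex functions

$$
\lambda_0=(1-\xi_1)_+,\qquad\lambda_i=(\xi_i-\xi_{i+1}-2\eta)_+\quad(1\le i<\ell),\qquad\lambda_\ell=(\xi_\ell-2\eta)_+.
$$

The closed chain has all these links. The open chain omits $\lambda_\ell$. A link with $i\ge1$ vanishes when its coordinates lie in $[-\eta,\eta]$.

**Two problems.** Let $\ell\ge k$, $a=D/\sqrt{2\ell}$, and $\Delta=DR/(2\ell)$. On the ball of radius $D$, set

$$
f=\Delta\sum_{i\text{ even}}\lambda_i,\qquad g=\Delta\sum_{i\text{ odd}}\lambda_i,
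$$

and set both to $+\infty$ outside it. The constraint is $(x-y)/\sqrt2=0$.

The open problem has the solution $x=y=a\sum_ie_i$, with value $0$ and multiplier $0$. It belongs to $\mathcal P(D,R')$.

For the closed problem, dropping the positive parts gives

$$
f(x)+g(y)\ge\Delta(1-2\eta\ell)+\frac\Delta a\Big\langle\sum_{i=1}^\ell(-1)^ie_i,\ x-y\Big\rangle.
$$

Equality holds at $x=y=2\eta a\sum_i(\ell+1-i)e_i$. So the optimal value is $\Delta(1-2\eta\ell)$, there is a multiplier of norm $\sqrt{2\ell}\,\Delta/a=R$, and $\|z^\star\|\le2\eta\ell D$. For small $\eta$, this problem belongs to $\mathcal P(D',R)$.

**Indistinguishability.** Draw the $e_i$ at random in $\mathbb R^n$. Consider a surrogate run in which round $t\le k$ is answered using only the links of index less than $t$. This run is the same for both problems.

By induction, the queries of round $t$ depend only on $e_1,\dots,e_{t-1}$ and the seed. The function containing the links of the parity of $t$ uses only these vectors, and its omitted links involve only $e_t,e_{t+1},\dots$. The other function also uses $e_t$, and its omitted links involve only $e_{t+1},e_{t+2},\dots$.

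By Lemma 2, with probability $1-o(1)$ as $n\to\infty$, every omitted link vanishes at the corresponding answer. The surrogate function is a minorant of the true function and equals it at the answer. Hence the answer is also the true minimizer, with the same value. On this event the two true runs coincide.

For $\ell=k$, the same $\hat v$ is reported on both problems, so the two errors sum to at least $\Delta(1-2\eta\ell)$. Take expectations, let $n\to\infty$, and then let $\eta\to0$. This proves (5).

For $\ell=k+1$, the surrogate output $\hat z$ does not depend on $e_{k+1}$. Either it is outside the domain, or $\lambda_\ell$ vanishes there with probability $1-o(1)$. In both cases $F(\hat z)$ is the same for the two problems, and (6) follows in the same way.

Now take $D=1$, $R=\sqrt{\rho_-\rho_+}$, $R'=\rho_-$, and $D'=R/\rho_+$. Both $(D,R')$ and $(D',R)$ lie in $\mathcal K$, and $DR'=D'R=DR/\sqrt\kappa$. The two minimax lower bounds follow from (5) and (6).

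**Upper bounds.** For single points, use (4) with $\rho=\sqrt{\rho_-\rho_+}$. For the optimal value, we adapt the standard ergodic analysis of Peaceman–Rachford splitting [7, 8].

Translate the feasible point of least norm to the origin. This does not increase $\|z^\star\|$, and it makes $c=0$. Let $\Pi$ project onto $\ker M$. Starting from $s^0=0$, iterate

$$
z^i=\mathbf{prox}_{F/\rho}(s^{i-1}),\qquad s^i=(2\Pi-I)(2z^i-s^{i-1}).
$$

Then $\zeta^i=\rho(s^{i-1}-z^i)\in\partial F(z^i)$. For $w\perp\ker M$ and $s=z^\star-w/\rho$,

$$
F(z^i)-F^\star+\langle w,z^i\rangle\le\langle\zeta^i+w,z^i-z^\star\rangle=\frac\rho4\big(\|s^{i-1}-s\|^2-\|s^i-s\|^2\big).
$$

Let $\bar F$ and $\bar z$ be the averages of $F(z^i)$ and $z^i$ over $1\le i\le k$. Report

$$
\hat v=\bar F+k\rho\|(I-\Pi)\bar z\|^2=\max_{w\perp\ker M}\Big\{\bar F+\langle w,\bar z\rangle-\frac{\|w\|^2}{4k\rho}\Big\}.
$$

Summation and $\|s\|^2=\|z^\star\|^2+\|w\|^2/\rho^2$ give $\hat v-F^\star\le\rho D^2/(4k)$. The choice $w=M^\top u^\star$ gives $\hat v-F^\star\ge-R^2/(4k\rho)$. For $\rho=\sqrt{\rho_-\rho_+}$ and $(D,R)\in\mathcal K$, both errors are at most $\sqrt\kappa\,DR/(4k)$. ∎

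### 3.3 Proof of Theorem 2 and Corollary 1

**Part (i).** The sets $\mathcal S_-$ and $\mathcal S_+$ cover the quadrant. Otherwise, for some $p,d,D,R$, we would have $d(D-p)>\phi(D)\ge0$ and $p(R-d)>\psi(R)\ge0$. Then $D>p$, $R>d$, and

$$
DR<d(D-p)+p(R-d)=DR-(D-p)(R-d)-pd,
$$

which is impossible.

The ray $d=\rho_0p$ lies in $\mathcal S_-$, and the ray $d=\rho_Jp$ lies in $\mathcal S_+$. Hence the bisection ends, after at most $m$ runs in total, with $P_j\in\mathcal S_-$ and $P_{j+1}\in\mathcal S_+$. The segment between these points is connected, so it contains a point $(p,d)$ of both closed sets. Thus $\omega$ exists.

By Jensen's inequality and $d\le2\rho_jp$,

$$
\omega\rho_jt_j^2+(1-\omega)\rho_{j+1}t_{j+1}^2\ge\rho_j(20p)^2\ge200\,pd.
$$

The right side of (2) is convex in $z$. Averaging (3) over the two runs therefore gives

$$
\tfrac{T+1}2\operatorname{err}_R(\hat z)\le40dD+60pR-100pd=40\,d(D-p)+60\,p(R-d).
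$$

Apply the definitions of $\mathcal S_\pm$ and use $T+1\ge k/m$.

**Part (ii).** Call run $j$ *low* if $\frac{T+1}2(F(\bar z_j)-F^\star)\le-\rho_jt_j^2/4$, and *high* otherwise. By (3), a high run has $t_j\le8D$. By (3) and $F-F^\star\ge-R\|Mz-c\|$, a low run has $\rho_jt_j\le4R$.

If run $0$ is high, return it. The right side of (7) is then at most $16\rho_-D^2+24DR$. If run $J$ is low, return it, with the bound $8DR+12R^2/\rho_+$.

Otherwise, bisection finds a low run $j$ and a high run $j+1$. Return the one with the smaller $t$. It has $t\le8D$ and $\rho t\le8R$, so the bound is $40DR$. ∎

**Proof of Corollary 1.** The lower bound follows from (6). If $\chi<\infty$, then

$$
\phi(D)=\chi\inf_{R'}\mathcal E(D,R'),\qquad\psi(R)=\chi\inf_{D'}\mathcal E(D',R)
$$

form a Young pair with $\phi(D)+\psi(R)\le2\chi\mathcal E(D,R)$. On $\mathcal K$ we also have $\rho_-D^2+R^2/\rho_+\le2DR\le4\chi\mathcal E(D,R)$. Apply Theorem 2(i). ∎

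## 4 Proof of Theorems 3 and 4

### 4.1 A tree of chains

Fix a power of two $N\le k$ and a number $\Lambda\ge512$. Put

$$
\ell_h=16\lceil k/N\rceil4^h,\qquad K=\ell_{\log_2N},\qquad\eta=10^{-4}k^{-10}.
$$

Then $\ell_0\le\min\{32k/N,16k\}$, $K\le32k^2$, and

$$
\sum_{h=0}^{\log_2N}128^h\cdot2\eta\ell_h\le64\eta k^{10}=0.0064. \tag{8}
$$

**Amplitudes.** Take a complete binary tree with $N$ leaves. A node $v$ has height $h(v)$, which is zero for leaves. An internal node has a left child $v_0$ and a right child $v_1$. Write $\ell_v=\ell_{h(v)}$.

List the nodes in order: left subtree, node, right subtree. Leaves and internal nodes alternate in this list. Choose amplitudes $a_v$ that decrease along the list, dropping by the factor $\Lambda^{h(v)}$ just before and just after each internal node $v$. Since $\sum_vh(v)\le2(N-1)$,

$$
(\max_va_v/\min_va_v)^2\le\Lambda^{8(N-1)}. \tag{9}
$$

A common factor in the amplitudes remains free.

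**Domain.** Draw a uniformly random orthonormal family $e_{v,i}$, $1\le i\le K$, in $\mathbb R^n$. Put $\xi_{v,i}(x)=\langle e_{v,i},x\rangle/a_v$ and $W=20\sqrt{\ell_0}\max_va_v$. Let $\mathcal C$ be the compact convex set of all $x$ with $\|x\|\le W$ such that, for every $v$,

$$
-\eta\le\xi_{v,i}\le2\quad(1\le i\le K),\qquad\sum_{i<K}(\xi_{v,i+1}-\xi_{v,i}-2\eta)_+\le1. \tag{10}
$$

Each node carries an open or closed chain of even length $\ell\le K$, with links $\lambda_i$ as in Section 3.2. Define

$$
f_v=\lambda_0+2\sum_{i\ge2\text{ even}}\lambda_i,\qquad g_v=\lambda_0+2\sum_{i\text{ odd}}\lambda_i.
$$

On $\mathcal C$, with the node index suppressed, we have $\lambda_\ell\le\xi_\ell+2\eta$ and

$$
\lambda_i\le\xi_i-\xi_{i+1}+2\eta+(\xi_{i+1}-\xi_i-2\eta)_+\qquad(1\le i<\ell).
$$

Hence $\sum_{i\ge1}\lambda_i\le\xi_1+2\eta\ell+1$, and $0\le f_v,g_v\le8$ on $\mathcal C$.

For a closed chain, dropping the positive parts gives

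$$
f_v(x)\ge1-2\eta\ell+\langle b_v,x\rangle,\qquad g_v(y)\ge1-2\eta\ell-\langle b_v,y\rangle, \tag{11}
$$

where

$$
b_v=\frac1{a_v}\Big(-e_{v,1}+2\sum_{i=2}^\ell(-1)^ie_{v,i}\Big),\qquad\|b_v\|\le\frac{2\sqrt\ell}{a_v}.
$$

**Switches.** For a vector $\theta=(\theta_v)$, put $\Phi_v=\theta_v$ at the leaves. At an internal node, put $H_v=8\cdot128^{h(v)-1}$ and

$$
\Phi_v=\max\big\{\Phi_{v_0},\ \ 3H_v\theta_v,\ \ \Phi_{v_1}+H_v(9\theta_v-5)\big\}.
$$

Let $\Phi$ be the function at the root. It is convex and nondecreasing in $\theta$. Note that $9H_v\le128^{h(v)}$.

For a leaf $j$, let $Z_j$ be the set of ancestors at which the path to $j$ turns right. Let $O_j$ consist of the other ancestors and $j$ itself. Define the *pruned* function $\Phi^j$ by deleting, at each ancestor, the entry of the maximum that contains the off-path child. It is convex and nondecreasing, and it depends only on the nodes of the path.

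**Lemma 3.** *Let all $\theta_v\in[0,8]$.*

*(a) For every leaf $j$,*

$$
\Phi(\theta)\ge\theta_j+\sum_{v\in Z_j}H_v(9\theta_v-5).
$$

*Equality holds if $\theta_v=0$ on $O_j\setminus\{j\}$ and $\theta_v\ge5/6$ on $Z_j$.*

*(b) Descend from the root, going left exactly when $\theta_v\le1/2$, and let $j$ be the leaf reached. Then $\Phi=\Phi^j$ near $\theta$.*

*Proof.* By induction, $0\le\Phi_v\le8\cdot128^{h(v)}$. So both children of $v$ have values in $[0,H_v]$.

For the inequality in (a), keep the on-path entry at each ancestor. The first entry is maximal if $\theta_v=0$, and the third is maximal if $\theta_v\ge5/6$. This gives the equality case.

For (b), the third entry is strictly below the second if $\theta_v<2/3$. The first is strictly below the second if $\theta_v>1/3$. ∎

### 4.2 Some leaf stays unexplored

In the *null problem*, every chain is open and has length $K$. Its functions are $\Phi((f_v)_v)$ and $\Phi((g_v)_v)$ on $\mathcal C$, and $+\infty$ elsewhere.

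Call $x$ *$j$-blind* if $|\xi_{v,i}(x)|<\eta$ for all $v\in O_j\cup Z_j$ and all $i\ge\ell_v$. This is an open condition.

**Lemma 4.** *Fix a $k$-round method, and let $n$ be large enough. There is a leaf $j$ such that the following holds on the null problem with probability at least $2/5$. Every oracle answer is $j$-blind, and so are both components of every listed point in $\mathcal C\times\mathcal C$.*

*Proof.* Regard the run as $2k$ successive calls. By Lemma 3(b), applied to the values $f_v$ or $g_v$ at the answer, call $t$ selects a leaf $j_t$.

*Surrogate runs.* Fix an arbitrary sequence of $2k$ leaves. Let $\nu_v(t)$ count those among its first $t$ leaves that lie in the subtree of $v$. Declare $e_{v,i}$ *revealed* at call $t$ if $i\le i_v(t)$, where

$$
i_v(t)=\begin{cases}2\nu_v(t)-1&\text{if call $t$ is to $f$ and $v$ is on the path to the $t$-th leaf,}\\2\nu_v(t)&\text{otherwise.}\end{cases}
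$$

These numbers are nondecreasing in $t$.

Answer call $t$ with a surrogate function, built as follows. Prune $\Phi$ to the $t$-th leaf. Then delete every link, every coordinate bound, and every summand in (10) that involves an unrevealed vector. Keep the ball constraint. By induction, the answer depends only on the revealed vectors and the seed. The same holds for the final list.

Apply Lemma 2 and a union bound over all $N^{2k}$ sequences. With probability $1-o(1)$, in every surrogate run, every answer has all its unrevealed coordinates in $(-\eta,\eta)$. So does every listed component of norm at most $W$. Work on this event.

*Comparison with the true run.* We claim that the true run equals the surrogate run for its own sequence $(j_t)$. Suppose they agree before call $t$, and let $Q$ be the query. Let $p$ be the null function of that call, pruned to $j_t$ and restricted to $\mathcal C$, with nothing else deleted.

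By Lemma 3(b), the true answer is a local minimizer of $p+Q$. By strong convexity, it is the unique global one.

The surrogate function is a minorant of $p$, and it equals $p$ at the surrogate answer. There are two things to check:

- By the parity of $i_v(t)$, every deleted link on the path involves only unrevealed coordinates. It therefore vanishes.
- The deleted coordinate bounds hold. Each deleted summand in (10) vanishes, because $\xi_{v,i+1}<\eta$ and $\xi_{v,i}\ge-\eta$.

So the surrogate answer also minimizes $p+Q$. The two answers and their values coincide, which proves the claim.

*Counting.* Let $\nu_v$ be the final counts of the true run. Choose a leaf uniformly and independently of the run. The count at the node of height $h$ on its path has mean $2k2^h/N$. By Markov's inequality, that node has $2\nu_v\ge\ell_h$ with probability at most $2^{-h}/4$.

These probabilities sum to less than $1/2$. Hence some fixed leaf has $2\nu_v<\ell_v$ along its whole path with probability at least $1/2$. In that case all the required coordinates are unrevealed. ∎

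### 4.3 Hiding the solution

Fix the leaf $j$ of Lemma 4. Give each $v\in O_j$ an open chain of length $\ell_v$, and each $v\in Z_j$ a closed chain of length $\ell_v$. Leave the other chains unchanged, and call the resulting functions $f^j$ and $g^j$. They agree with the null functions at all $j$-blind points, since the links in which they differ vanish there.

Define

$$
x^\circ=\sum_{v\in O_j}a_v\sum_{i\le\ell_v}e_{v,i},\qquad
q=b_j-\frac{e_{j,\ell_0}}{a_j}+\sum_{v\in Z_j}9H_vb_v,\qquad
\beta=4\sum_{v\in Z_j}H_v.
$$

Here $b_v$ is taken with length $\ell_v$. We have $\langle q,x^\circ\rangle=0$.

The nodes of $Z_j$ precede $j$ in the list, so $a_v\ge\Lambda^{h(v)}a_j$ on $Z_j$. Likewise $a_v\le\Lambda^{-h(v)}a_j$ on $O_j$. Summing geometric series gives

$$
\|x^\circ\|\le\sqrt{2\ell_0}\,a_j,\qquad\|q\|\le4\sqrt{\ell_0}/a_j. \tag{12}
$$

In particular, $x^\circ\in\mathcal C$. At $x^\circ$, both $f_v$ and $g_v$ equal $0$ on $O_j$ and $1$ on $Z_j$. Lemma 3(a) gives $f^j(x^\circ)=g^j(x^\circ)=\beta$.

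At a $j$-blind point, the closing link of the leaf's chain vanishes, so (11) applies to the leaf as well. Lemma 3(a), (11), and (8) then give, at $j$-blind points,

$$
f^j(x)\ge\beta+0.99+\langle q,x\rangle,\qquad g^j(y)\ge\beta+0.99-\langle q,y\rangle. \tag{13}
$$

Let $S_f$ and $S_g$ be seminorms, possibly depending on the vectors $e_{v,i}$, such that

$$
S_f(x-x^\circ)\le\tfrac12\quad\text{and}\quad S_g(x-x^\circ)\le\tfrac12\qquad\text{for all $j$-blind }x\in\mathcal C. \tag{14}
$$

The *hard problem* has the CCP functions

$$
\begin{aligned}
f(x)&=\max\big\{f^j(x),\ \beta+\tfrac14+\langle q,x\rangle+S_f(x-x^\circ)\big\},\\
g(y)&=\max\big\{g^j(y),\ \beta+\tfrac14-\langle q,y\rangle+S_g(y-x^\circ)\big\}.
\end{aligned} \tag{15}
$$

**Lemma 5.** *The hard problem belongs to $\mathcal P(D_j,R_j)$, where $D_j=2\sqrt{\ell_0}\,a_j$ and $R_j=6\sqrt{\ell_0}/a_j$. For some choice of the vectors $e_{v,i}$, with probability at least $2/5$, every point listed by the method satisfies*

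$$
F(z)-F^\star+R_j\|Mz\|\ge1. \tag{16}
$$

*Proof.* We have $f(x)+g(y)\ge2\beta+\frac12+\langle q,x-y\rangle$, with equality at $(x^\circ,x^\circ)$. So this point is optimal, $F^\star=2\beta+\frac12$, and $-\sqrt2\,q$ is a multiplier. The norm bounds follow from (12).

By (13) and (14), $f$ and $g$ equal the null functions on the open set of $j$-blind points. A $j$-blind answer on the null problem is thus a local, and hence global, minimizer for the same query on the hard problem. On the event of Lemma 4, the two runs therefore coincide.

A listed point outside $\mathcal C\times\mathcal C$ has $F=+\infty$. For any other listed point, (13) gives $F(z)-F^\star\ge1.48+\langle q,x-y\rangle$, which implies (16). Finally, fix the vectors $e_{v,i}$ by averaging. ∎

### 4.4 Proof of Theorem 3

Take $\Lambda=512$ and $S_f=S_g=0$. Let $N$ be the largest power of two with $N\le k$ and $\Lambda^{8(N-1)}\le\kappa$. Then

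$$
N\ge\tfrac12\min\{k,\ 1+\tfrac1{72}\log_2\kappa\}.
$$

By (9), we can scale the amplitudes so that $R_j/D_j=3/a_j^2$ lies in $[\rho_-,\rho_+]$ for every leaf. Lemma 5 gives $E(D_j,R_j)\ge2/5$, while $D_jR_j=12\ell_0\le384k/N$. This proves the lower bound.

For the upper bound, some $\rho_j$ is within a factor $\sqrt2$ of $R/D$. Apply (4) with $T=\lfloor k/(J+1)\rfloor$. ∎

### 4.5 Proof of Theorem 4

Take $\Lambda=10^6k^{11}\le k^{31}$, and choose $N$ by the same rule. Then

$$
N\ge\tfrac12\min\Big\{k,\ 1+\frac{\log\kappa}{248\log k}\Big\}.
$$

Scale the amplitudes so that $2/a_j^2\in[1,\kappa]$ for every leaf. For the leaf of Lemma 4, put $\rho^\star=2/a_j^2$. Then $R_j\le17\sqrt{k\kappa}$, so (16) implies part (ii).

It remains to choose the seminorms so that (14) and part (i) hold. Rescale space so that $a_j=1$. This changes $\rho^\star$ to $2$. Write

$$
\ell=\ell_0,\qquad G=18\sqrt\ell\le72\sqrt k,\qquad r=\frac1{100\sqrt\ell}.
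$$

**The seminorms.** Decompose $\mathbb R^n=X_0\oplus X_-\oplus X_+$ orthogonally:

- $X_0$ is spanned by $e_{j,1},\dots,e_{j,\ell}$.
- $X_-$ is spanned by the other vectors of $j$ and by the vectors of all nodes after $j$ in the list.
- $X_+$ is the remaining subspace.

With $\Pi_0$ and $\Pi_-$ the projections onto the first two, set

$$
S_g(w)=2G\|\Pi_-w\|,\qquad S_f(w)=2G\|\Pi_-w\|+2r\|\Pi_0w\|.
$$

For $j$-blind $x\in\mathcal C$,

$$
\|\Pi_0(x-x^\circ)\|\le2\sqrt\ell,\qquad\|\Pi_-(x-x^\circ)\|\le\eta\sqrt K+2\sqrt{2NK}/\Lambda.
$$

Hence $S_f(x-x^\circ)\le0.04+0.082+0.003$, and (14) holds.

**Subgradients near the solution.** Let $w_0\in X_0$ and $w_\pm\in X_\pm$, with $\|w_0\|\le r$ and $\|w_\pm\|\le G$. Put $y=x^\circ+w_0+w_+$.

At nodes before $j$, all coordinates of $y$ have absolute value at most $G/\Lambda\le\eta$. At nodes after $j$, they equal those of $x^\circ$. At $j$, they differ from those of $x^\circ$ by at most $\sqrt\ell\,r=0.01$ in $\ell_1$-norm. Also $\|y\|\le W$. Thus $y\in\mathcal C$.

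Moreover, $g_v(y)=0$ on $O_j\setminus\{j\}$, $|g_v(y)-1|\le\eta$ on $Z_j$, and $g_j(y)\le0.03$. Lemma 3(a) and (8) give $g^j(y)\le\beta+0.04$. By (12) and (8), $|\langle q,y\rangle|\le0.05$.

So the second entry in (15) attains the maximum for $g$ at $y$. The same argument applies to $f$ at $x^\circ+w_+$. Consequently, for $\tau\in[\frac12,2]$,

$$
-q+\tau w_-\in\partial g(x^\circ+w_0+w_+),\qquad q+\tau(w_0-w_-)\in\partial f(x^\circ+w_+). \tag{17}
$$

**Finite termination.** Let the penalty be $\rho\in[1,4]$, and put $\tau=\rho/2$. With $\mu=u/(\sqrt2\tau)$, classical ADMM reads

$$
x^{t+1}=\mathbf{prox}_{f/\tau}(y^t-\mu^t),\qquad y^{t+1}=\mathbf{prox}_{g/\tau}(x^{t+1}+\mu^t),\qquad\mu^{t+1}=\mu^t+x^{t+1}-y^{t+1}.
$$

For $t\ge1$, the sequence $s^t=x^t+\mu^{t-1}$ satisfies $s^{t+1}=\mathcal Ts^t$, where

$$
\mathcal Ts=s+\mathbf{prox}_{f/\tau}\big(2\,\mathbf{prox}_{g/\tau}(s)-s\big)-\mathbf{prox}_{g/\tau}(s).
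$$

This is the Douglas–Rachford operator, which is nonexpansive [15].

Put $s^\star=x^\circ-q/\tau$. At $s=s^\star+w_0+w_-+w_+$, the inclusions (17) show that the two proximal points are $x^\circ+w_0+w_+$ and $x^\circ+w_+$. Therefore

$$
\mathcal T(s^\star+w_0+w)=s^\star+w\qquad\text{for }w_0\in X_0,\ \|w_0\|\le r,\quad w\perp X_0,\ \|w\|\le G. \tag{18}
$$

In particular, $s^\star$ is a fixed point. Since $s^1=\mathbf{prox}_{f/\tau}(0)$ and $x^\circ=\mathbf{prox}_{f/\tau}(x^\circ+q/\tau)$, the bounds (12) give

$$
\|s^1-s^\star\|\le\|x^\circ\|+2\|q\|/\tau\le G.
$$

By nonexpansiveness, $\|s^t-s^\star\|\le G$ for all $t$.

Write $s^t-s^\star=w_0+w$ with $w_0\in X_0$ and $w\perp X_0$. Let $w_0'$ be the projection of $w_0$ onto the ball of radius $r$. Comparing $s^t$ with $s^\star+w_0'+w$ and using (18),

$$
\|\Pi_0(s^{t+1}-s^\star)\|\le\|s^{t+1}-s^\star-w\|\le\|w_0-w_0'\|=(\|w_0\|-r)_+.
$$

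After $G/r=1800\ell$ steps, the $X_0$-component is zero, and by (18) the iterate is a fixed point. The next ADMM iterate then has $x=y$, $-\tau\mu\in\partial f(x)$, and $\tau\mu\in\partial g(y)$, so it is a saddle point. The total number of iterations is at most $1800\ell+2=O(k/N)$. This proves part (i). ∎

## 5 Conclusion

For general convex problems, the penalty parameter cannot be learned in the way a stepsize can. If one answer is required and only a range for the penalty is known, the geometric mean of that range is minimax optimal. If the best iterate counts, grid search is optimal. Knowledge of one distance, or of the optimal value, reduces the loss to a doubly logarithmic factor.

These are worst-case statements, on high-dimensional problems that depend on the budget $k$. They do not exclude adaptive rules that converge asymptotically, or that work well under strong convexity or error bounds.

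Two gaps remain: the factor $O(\log\log\kappa)$ in Corollary 1 and the factor $O(\log k)$ in Theorem 4. Algorithm 2 also takes $L$ and a bound on $\|M\|$ as given. Combining it with the local estimates of ALiA is a natural next step.
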